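\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\Gp}{\mathsf{G}_{\bf p}}
\newcommand{\typG}{\mathsf{G}_{\bf p}^{\rm typ}}
\newcommand{\Lp}{\sL_{\bf p}}
\newcommand{\typL}{\sL_{\bf p}^{\rm typ}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

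\title{Sharp concentration of the Laplacian in random graphs\\ with independent edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the edges of a graph on $n$ vertices appear independently with arbitrary probabilities, and let $d$ be the minimum expected degree. Oliveira proved that, for $d\geq C\ln n$, the normalized Laplacian is within $O(\sqrt{\ln n/d})$ of the Laplacian of the expected graph. We improve this to
$$\frac{2}{\sqrt d}+O\Big(\frac{\sqrt{\ln n}}{d}\Big),$$
with no condition on the maximum degree or on the structure of the model. The same bound holds for every $d$ after removing the entries that join two vertices of less than half their expected degree. The constant $2$ is optimal, and so is the order of the second term whenever it is the dominant one and the bound is non-trivial. For loopless models we deduce that the threshold for concentration is $d=\frac12\ln n$, and we find the optimal order of the error everywhere above it.

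The main tool is a coupling that represents the linearized Laplacian, up to a small error, as a conditional expectation of a matrix with independent entries.
\end{abstract}

\section{Introduction}

A {\em random graph with independent edges} $\Gp$ has vertex set $[n]$ and contains each edge $ij$ with its own probability $p_{ij}$. Its deterministic counterpart is the weighted graph $\typG$ with weights $p_{ij}$. Write $\Lp$ and $\typL$ for the normalized Laplacians of these two graphs, and $d$ and $\Delta$ for the smallest and largest degrees of $\typG$.

\begin{question}\label{q:main}
How large can $\|\Lp-\typL\|$ typically be, if nothing is known about the model except $n$ and $d$?
\end{question}

Oliveira \cite{Oli} showed that, with high probability, the adjacency matrix is within $O(\sqrt{\Delta\ln n})$ of its mean if $\Delta\geq C\ln n$, and that
\begin{equation}\label{eq:oli}
\|\Lp-\typL\|=O\Big(\sqrt{\frac{\ln n}{d}}\Big)\quad\mbox{if }d\geq C\ln n.
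\end{equation}
The first half of his theorem has since been made sharp: the right order is $\sqrt\Delta$, with constant $2+o(1)$ when $\Delta\gg\ln n$ \cite{LP,BvH,BBK,LvHY}. These results rely on the independence of the entries, which the Laplacian lacks. The purpose of this paper is to make the second half sharp.

\begin{theorem}[Loosely stated]\label{thm:intro}
Let $R$ be the part of $I-\Lp$ indexed by pairs of vertices that both have less than half their expected degree. For every choice of the probabilities, with high probability,
$$\|\Lp-\typL+R\|\leq\frac{2}{\sqrt d}+O\Big(\frac{\sqrt{\ln n}}{d}\Big).$$
In particular, with high probability:
\begin{enumerate}
\item if $d\gg\ln n$, then $\|\Lp-\typL\|\leq(2+o(1))/\sqrt d$;
\item if there are no loops and $d\geq(\frac12+\eta)\ln n$ for a fixed $\eta>0$, then $\|\Lp-\typL\|=O(1/\sqrt d)$;
\item if $d\gg\sqrt{\ln n}$, then the vertices with at least half their expected degree induce subgraphs of $\Gp$ and $\typG$ whose Laplacians are within $o(1)$ of each other.
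\end{enumerate}
\end{theorem}

Precise statements are in Section \ref{sec:main}. In Section \ref{sec:sharp} we show that assertion 1 is false for $d\geq K\ln n$, however large the constant $K$ is, and that assertion 2 is false for $\eta=0$. Assertion 3 concerns a question from the final section of \cite{Oli}, which asks for a large well-behaved ``core'' in general sparse models. It provides one, for the Laplacian, in every model with $d\gg\sqrt{\ln n}$.

Let us compare this with what was known. Chung and Radcliffe \cite{CR} improved the constant in \eqref{eq:oli}. Lu and Peng \cite{LP} removed the logarithm for models of approximately low rank. If all but $k$ eigenvalues $\mu_1,\dots,\mu_k$ of $\typL$ are $1+o(1/\sqrt{\ln n})$, and $d\gg\max\{k,\ln^4n\}$, their bound is
$$\Big(2+\big(\textstyle\sum_{i\leq k}(1-\mu_i)^2\big)^{1/2}+o(1)\Big)\,d^{-1/2}.$$
The constant here is at least $3$ and can be as large as $2+\sqrt k$. Deng, Ling and Strohmer \cite{DLS} reached logarithmic degrees with the bound $C(n\max p_{ij})^{5/2}/\min\{d,D_{\min}\}^3$, where $D_{\min}$ is the minimum degree of $\Gp$. This has order $d^{-1/2}$ only when all degrees are comparable to $n\max p_{ij}$. The same parameter governs the bounds for regularized Laplacians in \cite{LLV,CHL}. For $G_{n,p}$ and for graphs with given expected degrees, the spectral gap of a core was estimated by Coja-Oghlan \cite{CO} and by Coja-Oghlan and Lanka \cite{COL}. Hoffman, Kahle and Paquette \cite{HKP} discovered the threshold $\frac12\ln n$ for the giant component of $G_{n,p}$. Assertion 2 says that no loopless model has a higher threshold.

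\subsection{A comparison with independent entries}

Let $A$ be the adjacency matrix of $\Gp$, with degrees $D_i$ and expected degrees $d_i$. Put
\begin{equation}\label{eq:notation}
T=\diag(d_i^{-1/2}),\quad M=T(\E A)T,\quad W=T(A-\E A)T,\quad\gamma_i=\frac{D_i}{d_i}-1,\quad\Gamma=\diag(\gamma_i).
\end{equation}
To first order, $\typL-\Lp$ equals the {\em linearized Laplacian}
$$X\equiv W-\tfrac12(\Gamma M+M\Gamma).$$
The matrix $W$ has independent entries, and its norm is at most about $2/\sqrt d$. Bounding the other term by $\|\Gamma\|$ costs a factor $\sqrt{\ln n}$. This loss can be avoided, because $M$ averages the fluctuations of the degrees over neighborhoods. Still, $\Gamma M$ really is of order $1/\sqrt d$, so the triangle inequality cannot give the constant $2$. Our key estimate says that subtracting this term costs nothing to leading order.

\begin{theorem}\label{thm:linear}
There are universal constants $C_0,C$ such that, if $\ell\geq\ln(2n)$ and $d\geq C_0\ell$, then
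$$\PP\Big(\|X\|>\frac2{\sqrt d}+C\frac{\sqrt\ell}{d}\Big)\leq Ce^{-\ell}.$$
\end{theorem}

To prove it, we generate part of the graph by letting each vertex choose a Poisson number of neighbors. We then reflect each of these numbers about its mean, keeping most of the choices. The result is another array with independent entries and almost the same variances. Its conditional expectation given $A$ turns out to be close to $X$, and Jensen's inequality finishes the proof.

\subsection{Organization}

Section \ref{sec:prelim} collects notation and tools. Section \ref{sec:main} states the main theorem and its corollaries and derives them from Theorem \ref{thm:linear}. Lower bounds, all built from Erd\H{o}s--R\'enyi graphs, are in Section \ref{sec:sharp}, and Section \ref{sec:perc} treats bond percolation. Theorem \ref{thm:linear} is proven in Section \ref{sec:linear}. Section \ref{sec:final} lists what remains open. The Appendix proves the form of the norm bound for independent entries that we need.

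\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive universal constants that may change from line to line. Constants in $O(\cdot)$ are also universal, unless a parameter has been declared fixed. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

\subsection{Matrices and graphs}

We write $\|\cdot\|$ for the Euclidean norm and the spectral norm, and $Z^*$ for the transpose of $Z$. A weighted graph is a symmetric array $a_{ij}\geq0$, with loops allowed. Its degrees are $a_i=\sum_ja_{ij}$. Its {\em Laplacian} is the identity minus the matrix $(a_{ij}/\sqrt{a_ia_j})$, where $0/0=0$. This is the convention of \cite{Oli}. Note that it gives an isolated vertex the eigenvalue $1$.

We will use the following form of the Schur test.

\begin{lemma}\label{lem:schur}
Let $g_1,\dots,g_n\geq0$ and $J\subset[n]$. If $|Z_{ij}|\leq g_i\one_{\{j\in J\}}a_{ij}/\sqrt{a_ia_j}$ for all $i,j$, then
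$$\|Z\|^2\leq\max_{j\in J}\frac1{a_j}\sum_ia_{ij}g_i^2.$$
If instead $|Z_{ij}|\leq(g_i+g_j)a_{ij}/\sqrt{a_ia_j}$, the same holds with $J=[n]$ and an extra factor $4$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $(Zx)_i^2\leq g_i^2\sum_{j\in J}a_{ij}x_j^2/a_j$. Now sum over $i$. In the second case, write $Z=Z_1+Z_2^*$ with $Z_1,Z_2$ as in the first.
\end{proof}

In particular, a matrix with entries bounded in absolute value by $a_{ij}/\sqrt{a_ia_j}$ has norm at most $1$.

\subsection{Tools from probability}

{\em Chernoff bounds.} If $V$ is a sum of independent indicators with mean $\mu$, then for $0\leq t\leq1$ and $0<k\leq\mu$,
$$\PP(|V-\mu|\geq t\mu)\leq2e^{-t^2\mu/3},\quad\PP(V\leq(1-t)\mu)\leq e^{-t^2\mu/2},\quad\PP(V\leq k)\leq e^{-\mu}(e\mu/k)^k.$$

\noindent{\em Finner's inequality} \cite{Fin}. Let $f_1,\dots,f_n\geq0$ be functions of independent random variables, each variable appearing in at most two of the functions. Then
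\begin{equation}\label{eq:finner}
\E\prod_if_i\leq\prod_i(\E f_i^2)^{1/2}.
\end{equation}
This applies when each $f_i$ depends only on the edges at vertex $i$.

\medskip\noindent{\em Quantile coupling} \cite{KMT,MZ}. Let $q_\Lambda$ be the non-decreasing function that maps the standard Gaussian law to the Poisson law of mean $\Lambda$. The Koml\'os--Major--Tusn\'ady quantile inequality gives
\begin{equation}\label{eq:kmt}
|q_\Lambda(z)-\Lambda-z\sqrt\Lambda|\leq C(1+z^2)\qquad(\Lambda\geq C,\ |z|\leq c\sqrt\Lambda).
\end{equation}

Finally, we need a bound for matrices with independent entries. It is a slight refinement of a result of Lata{\l}a, van Handel and Youssef \cite{LvHY}, and we prove it by their method in the Appendix.

\begin{lemma}\label{lem:indep}
Let $H$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent and centered. Suppose that $|H_{ij}|\leq\sigma_*$ and $\sum_j\E H_{ij}^2\leq\sigma^2$ for all indices. Then for $\ell\geq\ln(2n)$,
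$$\PP\big(\|H\|>2\sigma+C\sigma_*\sqrt\ell\big)\leq e^{-\ell}.$$
\end{lemma}

\section{Concentration of the Laplacian}\label{sec:main}

Let $n\geq2$ and $p_{ij}=p_{ji}\in[0,1]$. The entries $A_{ij}=A_{ji}$, $i\leq j$, are independent indicators with means $p_{ij}$. We keep the notation \eqref{eq:notation} and assume $d=\min_id_i>0$. Set $\sN=I-\Lp$, so that $\typL-\Lp=\sN-M$. Define the set of {\em low} vertices, the {\em core} and the matrix $R$ by
$$B\equiv\{i:D_i<d_i/2\},\qquad U\equiv[n]\setminus B,\qquad R_{ij}\equiv\frac{A_{ij}}{\sqrt{D_iD_j}}\,\one_{\{i,j\in B\}}.$$
The Chernoff bound shows that low vertices are rare:
\begin{equation}\label{eq:low}
\PP(i\in B)\leq e^{-d_i/8}.
\end{equation}

\begin{theorem}[Sharp concentration of the Laplacian]\label{thm:main}
There is a universal constant $C$ such that, for all $n$, ${\bf p}$ and $0<\delta\leq1/2$,
$$\PP\Big(\|\Lp-\typL+R\|\leq\frac2{\sqrt d}+C\frac{\sqrt{\ln(n/\delta)}}{d}\Big)\geq1-\delta.$$
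\end{theorem}

We state three corollaries before turning to the proof. The first covers the range of \eqref{eq:oli}. It is immediate from \eqref{eq:low}, which makes $B$ empty, and Weyl's inequality for the ordered eigenvalues $\lambda_i$.

\begin{corollary}\label{cor:dense}
If $d\geq8\ln(n/\delta)$, then with probability at least $1-2\delta$,
$$\max_i|\lambda_i(\Lp)-\lambda_i(\typL)|\leq\|\Lp-\typL\|\leq\frac2{\sqrt d}+C\frac{\sqrt{\ln(n/\delta)}}{d}.$$
\end{corollary}

\begin{corollary}[The core]\label{cor:core}
Let $\sL_U$ and $\sL_U^{\rm typ}$ be the Laplacians of the subgraphs of $\Gp$ and $\typG$ induced by $U$. For every $d>0$, with probability at least $1-\delta$,
$$\|\sL_U-\sL_U^{\rm typ}\|\leq\frac2{\sqrt d}+C\frac{\sqrt{\ln(n/\delta)}}{d}.$$
\end{corollary}

The third corollary shows that, at logarithmic degrees, the only obstruction to concentration is an edge with two endpoints of small degree. Let $\rho$ be the maximum of $(D_iD_j)^{-1/2}$ over the edges $ij$ of $\Gp$.

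\begin{corollary}[The threshold]\label{cor:threshold}\
\begin{enumerate}
\item For each $a>0$ there is a constant $C_a$ such that, if $d\geq a\ln n$, then with high probability
$$\rho-d^{-1}\leq\|\Lp-\typL\|\leq C_a(\rho+d^{-1/2}).$$
\item Suppose that $p_{ii}=0$ for all $i$ and that $s\equiv d-\frac12\ln n>0$. Then with high probability
$$\|\Lp-\typL\|\leq C\sqrt{\frac{\ln(ed/s)}{s}}.$$
\end{enumerate}
\end{corollary}

The last bound has order $1/\sqrt d$ when $s\geq\eta\ln n$, and it tends to $0$ exactly when $s/\ln\ln n\to\infty$.

\subsection{Proof of the concentration result}

Fix $\ell\geq\ln(2n)$, so that $\ell>1$, and put
$$\tau^2\equiv\frac1d+\frac\ell{d^2},\qquad g_i\equiv\min\{|\gamma_i|,1\}.$$
An individual $g_i$ can be much larger than $\tau$. The next lemma shows that the mean square of the $g_i$ over any neighborhood cannot be much larger than $\tau^2$.

\begin{lemma}\label{lem:degrees}
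If $d\geq20$, then with probability at least $1-Ce^{-\ell}$ we have $\|W\|\leq C\tau$ and, for all $j\in[n]$,
\begin{align}
\sum_ip_{ij}g_i^2&\leq C\tau^2d_j,\label{eq:average}\\
\sum_{i\in B}A_{ij}&\leq C\tau^2d_j.\label{eq:fewlow}
\end{align}
\end{lemma}

\begin{proof}
The bound on $W$ is Lemma \ref{lem:indep} with $\sigma^2=\sigma_*=1/d$. For the other two, it suffices to fix $j$ and obtain failure probability $Ce^{-2\ell}$.

The Chernoff bound gives $\PP(dg_i^2\geq t)\leq2e^{-t/3}$ for all $t\geq0$, hence $\E e^{dg_i^2/6}\leq3$. The numbers $\alpha_i=dp_{ij}/d_j$ lie in $[0,1]$ and add up to $d$. By \eqref{eq:finner} and Jensen's inequality,
$$\E\exp\Big(\frac{d^2}{12d_j}\sum_ip_{ij}g_i^2\Big)\leq\prod_i\big(\E e^{\alpha_idg_i^2/6}\big)^{1/2}\leq\prod_i3^{\alpha_i/2}\leq e^d.$$
Markov's inequality now gives \eqref{eq:average} with $C=24$.

For $i\neq j$, let $b_i$ be the indicator of the event $D_i-A_{ij}<d_i/2$. It equals $1$ if $i\in B$, and it is independent of $A_{ij}$. Since $d\geq20$, we have $\E b_i\leq\PP(D_i<d_i/2+1)\leq e^{-d/10}$. Take $t=d^2/(40d_j)\leq d/40$. By \eqref{eq:finner} and the inequality $e^{2t}-1\leq2te^{2t}$,
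$$\E\exp\Big(t\sum_{i\neq j}A_{ij}b_i\Big)\leq\prod_{i\neq j}\big(1+2te^{2t}p_{ij}e^{-d/10}\big)^{1/2}\leq\exp\Big(\frac{d^2}{40}e^{-d/20}\Big)\leq C.$$
So $\sum_{i\neq j}A_{ij}b_i\leq80\ell d_j/d^2$, except with probability $Ce^{-2\ell}$. A loop at $j$ adds at most $1\leq d_j/d$. This proves \eqref{eq:fewlow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that
\begin{equation}\label{eq:goal}
\|\sN-R-M\|\leq\frac2{\sqrt d}+C\frac{\sqrt\ell}d
\end{equation}
with probability at least $1-Ce^{-\ell}$. The theorem follows on taking $\ell$ to be a suitable constant multiple of $\ln(n/\delta)$. The left side of \eqref{eq:goal} is at most $2$ by Lemma \ref{lem:schur}, so we may assume $d\geq20$ and work on the event of Lemma \ref{lem:degrees}.

Let $S$ be the diagonal matrix with entries $S_i=(1+\gamma_i)^{-1/2}$ for $i\in U$ and $S_i=0$ for $i\in B$. Let $F$ be the matrix that agrees with $\sN$ on $B\times U$ and vanishes elsewhere. The $U\times U$ block of $\sN$ is $S(W+M)S$, so
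\begin{equation}\label{eq:decomp}
\sN-R-M=SWS+(SMS-M)+F+F^*.
\end{equation}
Take $C_0$ from Theorem \ref{thm:linear}, enlarged if necessary.

\medskip\noindent{\em Case 1: $d<C_0\ell$.} Since $S_i\leq\sqrt2$, the first term of \eqref{eq:decomp} has norm at most $C\tau$. We have $|S_i-1|\leq Cg_i$ for every $i$; for $i\in B$ this holds because $g_i>1/2$. Thus the entries of $SMS-M$ are bounded by $C(g_i+g_j)M_{ij}$, and Lemma \ref{lem:schur} and \eqref{eq:average} bound its norm by $C\tau$. Applying Lemma \ref{lem:schur} to the graph $\Gp$ itself, and then \eqref{eq:fewlow}, we get
$$\|F\|^2\leq\max_{j\in U}\frac1{D_j}\sum_{i\in B}A_{ij}\leq C\tau^2.$$
(The observation that low vertices are harmless when they are spread out goes back, for $G_{n,p}$, to \cite{HKP}.) In the present case $\tau\leq C\sqrt\ell/d$, and \eqref{eq:goal} follows.

\medskip\noindent{\em Case 2: $d\geq C_0\ell$.} Now $\tau\leq C/\sqrt d$, and $\eps\equiv40\sqrt{\ell/d}$ is at most $1/4$. By the Chernoff bound, $\max_i|\gamma_i|\leq\eps$ except with probability $e^{-\ell}$. On that event $B$ is empty, and \eqref{eq:decomp} becomes
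$$\sN-M=X+(SWS-W)+\big(SMS-M+\tfrac12(\Gamma M+M\Gamma)\big).$$
The second term has norm at most $C\eps\|W\|\leq C\eps/\sqrt d$. By Taylor's formula,
$$\big|S_iS_j-1+\tfrac12(\gamma_i+\gamma_j)\big|\leq C(\gamma_i^2+\gamma_j^2)\leq C\eps(g_i+g_j).$$
So the third term also has norm at most $C\eps/\sqrt d$, by Lemma \ref{lem:schur} and \eqref{eq:average}. Since $\eps/\sqrt d=40\sqrt\ell/d$, Theorem \ref{thm:linear} gives \eqref{eq:goal}.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:core}]
Work on the event of the previous proof. We may assume that $\sqrt\ell/d$, and hence $\tau$, is below a small universal constant, since otherwise the claim is trivial. The $U\times U$ block of $\Lp-\typL$ obeys the bound in \eqref{eq:goal}. By \eqref{eq:average} and \eqref{eq:fewlow}, deleting $B$ multiplies the degree of each $j\in U$ by $1-O(\tau^2)$, both in $\typG$ and in $\Gp$. So $\sL_U$ and $\sL_U^{\rm typ}$ are within $O(\tau^2)$ of the $U\times U$ blocks of $\Lp$ and $\typL$, by Lemma \ref{lem:schur}. Finally, $\tau^2\leq2\sqrt\ell/d$.
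\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
The lower bound in part 1 comes from a single entry, since $M_{ij}\leq1/d$. For the upper bound take $\ell=2\ln n$, so that $\tau^2\leq C_a/\ln n$. By \eqref{eq:low}, with high probability every $j\in B$ has $d_j\leq16\ln n$. Then \eqref{eq:fewlow} shows that each row of $R$ has at most $C_a$ non-zero entries. Hence $\|R\|\leq C_a\rho$, and Theorem \ref{thm:main} with $\delta=1/n$ completes part 1.

For part 2, put $h=\ln(ed/s)\geq1$. If $s<2\ln d$, then $h/s\geq c$ and there is nothing to prove. Otherwise let $k=s/(4h)\leq d/4$, and note that
$$k\ln(2ed/k)=k(h+\ln(8h))\leq s.$$
Given that $ij$ is an edge, $D_i+D_j-2$ is a sum of independent indicators with mean at least $\mu_i\equiv d_i+d-2$. We have $\mu_i\geq\max\{d_i,2d-2\}$, and $\mu^{k+1}e^{-\mu}$ decreases for $\mu\geq k+1$. So the expected number of edges with $D_i+D_j-2\leq k$ is at most
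$$\sum_id_i\,e^{-\mu_i}(e\mu_i/k)^k\leq Cnd\,e^{-2d}(2ed/k)^k\leq Cde^{-s}\leq C/d.$$
With high probability, therefore, every edge has $D_iD_j\geq D_i+D_j-1>k$. This means that $\rho\leq k^{-1/2}$, and part 1 applies with $a=1/2$.
\end{proof}

\section{Erd\H{o}s--R\'enyi graphs and sharpness}\label{sec:sharp}

\subsection{The threshold}

The order of the bound in part 2 of Corollary \ref{cor:threshold} is attained by $G_{n,p}$.

\begin{proposition}\label{prop:er}
Let $p\to0$, $d=p(n-1)$ and $s=d-\frac12\ln n>0$. With high probability, $G_{n,p}$ satisfies
$$\|\Lp-\typL\|\geq c\min\Big\{1,\sqrt{\frac{\ln(ed/s)}s}\Big\}.$$
\end{proposition}

\begin{proof}
Let $h=\ln(ed/s)$. If $h\leq6$, it suffices to prove a lower bound $c/\sqrt d$. With high probability all degrees are at most $Cd$, and then any non-zero row of $\sN$ has norm at least $(Cd)^{-1/2}$. The rows of $M$ have norm $(n-1)^{-1/2}=o(d^{-1/2})$.

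If $h>6$, then $d\leq\ln n$. Let $k=\lceil4s/h\rceil\leq d/e$. Since $t\ln(d/t)$ increases for $t\leq d/e$, we have $k\ln(d/k)\geq(4s/h)(h-1)\geq2s$. Let $V$ count the ordered pairs of adjacent vertices $(i,j)$ with $D_i=1$ and $D_j=k+1$. Then
$$\E V=(1+o(1))\,nd\,e^{-2d}\frac{d^k}{k!}\geq(1-o(1))\,d\,\frac{k^k}{k!}\gg k.$$
Vertex-disjoint pairs contribute $(1+o(1))(\E V)^2$ to $\E V^2$. The remaining ones share their second vertex and contribute at most $(k+1)\E V$. By Chebyshev's inequality, $V>0$ with high probability. In that case $\sN-M$ has an entry equal to $(k+1)^{-1/2}-(n-1)^{-1}$.
\end{proof}

\subsection{The second term}

The term $\sqrt{\ln n}/d$ in Theorem \ref{thm:main} dominates when $d\leq\ln n$. It cannot be improved there.

\begin{proposition}\label{prop:second}
Let $4\leq d\leq\ln n$ be an integer such that $m=2d+1$ divides $n$. Let $\Gp$ consist of $n/m$ disjoint independent copies of $G_{m,1/2}$. With high probability,
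$$\|\Lp-\typL+R\|\geq c\min\{1,\sqrt{\ln n}/d\}.$$
\end{proposition}

\begin{proof}
Fix $k=\lfloor\frac12\min\{d,\sqrt{\ln n}\}\rfloor$ vertices in each copy. Consider the event that they form a clique and that each has exactly $\lfloor(m-k)/2\rfloor$ other neighbors. Its probability is at least $2^{-k^2}m^{-k}\geq n^{-1/2}$, so with high probability it occurs in some copy. These $k$ vertices then have degrees in $[d/2,5d/4]$. On them, the off-diagonal entries of $\sN-R-M$ are at least $\frac4{5d}-\frac1{2d}$ and the diagonal entries vanish. The norm is thus at least $3(k-1)/(10d)$.
\end{proof}

\subsection{The constant 2}

\begin{proposition}\label{prop:two}
For every $K>0$ there are $\eta>0$ and a sequence of loopless models with $n\to\infty$ and $d\geq K\ln n$ such that $\|\Lp-\typL\|\geq(2+\eta)/\sqrt d$ with high probability.
\end{proposition}

Thus the hypothesis $d\gg\ln n$ is needed for the bound $(2+o(1))/\sqrt d$. Letting $K\to\infty$ also shows that the constant $2$ in Theorem \ref{thm:main} cannot be lowered. The proof tilts the law of the graph in a random direction, a device we take from Guionnet and Husson \cite{GH}.

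\begin{proof}
Fix $0<u<\min\{1,1/(4K)\}$ and set $\theta=e^u$, $x=\theta+\theta^{-1}$ and $p=u^2/2$. Since $x^2(1-p)\geq4(1+u^2)(1-u^2/2)>4$, we can choose $\eta>0$ with $2+\eta<x\sqrt{1-p}$. We claim that for large $m$ the graph $G_{m,p}$, with $d=p(m-1)$, satisfies
\begin{equation}\label{eq:rare}
\PP\big(\|\Lp-\typL\|\geq(2+\eta)/\sqrt d\big)\geq e^{-u^3m}.
\end{equation}
Given this, take $\lceil me^{u^3m}\rceil$ disjoint independent copies. With high probability the event occurs in one of them, and $\ln n=(2u+o(1))d\leq d/K$.

To prove \eqref{eq:rare}, let $Y=(A-\E A)/\sqrt{mp(1-p)}$, and let $v$ be a standard Gaussian vector in $\mathbb{R}^m$, independent of $A$ under $\PP$. Define a second law $\QQ$ as follows. The vector $v$ is still Gaussian. Given $v$, the edges are independent with probabilities $p+\theta v_iv_j\sqrt{p(1-p)/m}$ if $\max_i|v_i|\leq\ln m$, and with probability $p$ otherwise.

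Generate the two graphs from the same uniform variables. Given $v$, the difference of their adjacency matrices has row variance sums $O(\sqrt m\ln^2m)$. By Lemma \ref{lem:indep}, under $\QQ$ we can therefore write
$$Y=Y_0+\theta vv^*/m+o(1)\quad\mbox{in norm},$$
where $Y_0$ is a normalized Wigner matrix independent of $v$. We now use the following case of \cite[Theorem 2.1]{BGN}. Suppose that the spectral distribution of a matrix tends to the semicircle law $\mu_{\rm sc}$ and its extreme eigenvalues tend to $\pm2$. Then adding $\theta>1$ times an independent uniformly random rank-one projection moves the top eigenvalue to $\theta+\theta^{-1}+o(1)$. We apply this to $Y_0$ and to its compression to the orthogonal complement of the all-ones vector $\one$. With $\QQ$-probability $1-o(1)$, and with deterministic error terms:
\begin{itemize}
\item[(a)] the spectral distribution of $Y$ is $o(1)$-close to $\mu_{\rm sc}$ in the L\'evy metric, $\|Y\|\leq x+o(1)$, some unit vector $y\perp\one$ has $y^*Yy\geq x-o(1)$, and all degrees are $(1+o(1))d$;
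\item[(b)] $\|v\|^2=m+o(m)$, $v^*Yv=\theta m+o(m)$ and $\ln(d\QQ/d\PP)=\theta^2m/4+o(m)$.
\end{itemize}
For the last statement, note that given a typical $v$ the log-likelihood ratio is a sum of independent terms, with total mean $(1+o(1))\sum_{i<j}\theta^2v_i^2v_j^2/(2m)$ and variance $O(m)$.

Let $\sE$ be the event (a), which depends only on $A$, and let $\sE'$ be the event that both (a) and (b) hold. Then $\PP(\sE')\geq e^{-\theta^2m/4-o(m)}$. Fix $z>x$. On $\sE'$ we have
$$\|v\|^2-\theta v^*(zI-Y)v=-\theta(z-x)m+o(m).$$
Markov's inequality and a Gaussian integral give, for $A\in\sE$,
$$\PP(\sE'\mid A)\leq e^{\theta(z-x)m/2+o(m)}\det\big(\theta(zI-Y)\big)^{-1/2}.$$
Let $m\to\infty$ and then $z\downarrow x$, using $\int\ln(x-t)\,d\mu_{\rm sc}(t)=\ln\theta+\frac1{2\theta^2}$. We obtain
$$\liminf_{m\to\infty}\frac{\ln\PP(\sE)}m\geq-\frac{\theta^2}4+\ln\theta+\frac1{4\theta^2}=u-\frac{\sinh2u}2>-u^3.$$

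It remains to see that $\sE$ implies the event in \eqref{eq:rare}. Compress $A$ to the span of $\one/\sqrt m$ and $y$. The first diagonal entry is $(1+o(1))d$, the second is at least $(x-o(1))\sqrt{d(1-p)}$, and the off-diagonal entry is $O(\sqrt m)$. So the second largest eigenvalue of $A$ is at least $(x-o(1))\sqrt{d(1-p)}$. Since all degrees are $(1+o(1))d$, that of $\sN$ is at least $(x\sqrt{1-p}-o(1))/\sqrt d$. The second largest eigenvalue of $M$ is negative, and Weyl's inequality finishes the proof.
\end{proof}

\section{Application to bond percolation}\label{sec:perc}

Let $G$ be a simple graph on $n$ vertices with minimum degree $d_G\geq1$, and let $G_p$ keep each edge of $G$ independently with probability $p$. Here $\typL$ is the Laplacian $\sL_G$ of $G$, and $d=pd_G$. Corollaries \ref{cor:dense} and \ref{cor:threshold} give the following.

\begin{theorem}\label{thm:perc}
If $pd_G\geq8\ln(n/\delta)$, then with probability at least $1-2\delta$,
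$$\|\sL_{G_p}-\sL_G\|\leq\frac2{\sqrt{pd_G}}+C\frac{\sqrt{\ln(n/\delta)}}{pd_G}.$$
If $pd_G\geq(\frac12+\eta)\ln n$ with $\eta>0$ fixed, then $\|\sL_{G_p}-\sL_G\|=O(1/\sqrt{pd_G})$ with high probability.
\end{theorem}

The same bounds apply to the change in each eigenvalue, and so to the spectral gap. This gains a factor $\sqrt{\ln n}$ over the bound of \cite{Oli} for every host graph. In \cite{LP} that gain requires $pd_G\gg\ln^4n$, and also that all but $o(pd_G)$ eigenvalues of $\sL_G$ be close to $1$.

For a particular host, part 1 of Corollary \ref{cor:threshold} can reach below $\frac12\ln n$. Let $G$ be the hypercube $\{0,1\}^k$, for which \eqref{eq:oli} gives no information, and fix $p>1-1/\sqrt2$. The expected number of edges of $G_p$ with $D_i+D_j\leq\alpha k$ is at most $k2^k\,\PP({\rm Bin}(2k-2,p)\leq\alpha k)$. Since $2(1-p)^2<1$, this tends to $0$ for small enough $\alpha>0$. Hence $\|\sL_{G_p}-\sL_G\|=O(1/\sqrt k)$ with high probability.

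\section{The linearized Laplacian}\label{sec:linear}

We now prove Theorem \ref{thm:linear}. Put $\eps=40\sqrt{\ell/d}$. By choosing $C_0$ large, we may assume that $\eps$ and $1/d$ are below any given universal constant. For an $n\times n$ array $V=(V_{ij})$, not necessarily symmetric, write
$$\sJ(V)\equiv T(V+V^*)T.$$

\subsection{The coupling}

Take the following mutually independent random variables:
\begin{itemize}
\item standard Gaussians $Z_1,\dots,Z_n$;
\item for each $i$, vertices $J_{i1},J_{i2},\dots$ with $\PP(J_{ik}=j)=p_{ij}/d_i$;
\item for each ordered pair $(i,j)$, an indicator $\omega_{ij}$ with mean $e^{p_{ij}/4}/(1+p_{ij}/2)\leq1$.
\end{itemize}
Let $\Lambda_i=d_i/4$. Using the quantile functions in \eqref{eq:kmt}, define two oppositely coupled Poisson variables
$$\nu_i=q_{\Lambda_i}(Z_i),\qquad\nu_i'=q_{(1+\eps)\Lambda_i}(-Z_i).$$
Let $N_{ij}$ be the number of $k\leq\nu_i$ with $J_{ik}=j$, and define $N'_{ij}$ in the same way from $\nu'_i$. By Poisson splitting, the $N_{ij}$ are independent Poisson variables with means $p_{ij}/4$. Likewise, the $N'_{ij}$ are independent Poisson variables with means $(1+\eps)p_{ij}/4$. Set
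\begin{align*}
\zeta_{ij}&=1-(1+p_{ij}/2)\,\omega_{ij}\one_{\{N_{ij}=0\}},\\
\zeta'_{ij}&=1-e^{\eps p_{ij}/4}(1+p_{ij}/2)\,\omega_{ij}\one_{\{N'_{ij}=0\}}.
\end{align*}
Each of the arrays $\zeta$ and $\zeta'$ has independent centered entries, bounded by $1$ in absolute value. A centered variable with values $1$ and $-b$ has variance $b$. Therefore
\begin{equation}\label{eq:var}
\E\zeta_{ij}^2=\frac{p_{ij}}2,\qquad\E(\zeta'_{ij})^2=e^{\eps p_{ij}/4}\Big(1+\frac{p_{ij}}2\Big)-1\leq(1+\eps)\frac{p_{ij}}2.
\end{equation}

Next we build the graph from $\zeta$. For $i\leq j$, the event that $\zeta_{ij}=1$ or $\zeta_{ji}=1$ has probability at most $2p_{ij}/(2+p_{ij})\leq p_{ij}$. On this event put $A_{ij}=1$. Off it, decide $A_{ij}$ by a fresh coin, biased so that $\PP(A_{ij}=1)=p_{ij}$. Distinct unordered pairs use independent variables, so $A$ has the law of the adjacency matrix of $\Gp$.

Finally, let $x_i=\nu_i/\Lambda_i-1$ and define
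$$Y\equiv\sJ\big((\zeta_{ij}-\tfrac12p_{ij}x_i)_{ij}\big),\qquad H\equiv\sJ(\zeta').$$
Let $\sF$ be the $\sigma$-field generated by $A$ and all the $Z_i$, $N_{ij}$ and $\omega_{ij}$.

\subsection{The proof}

We compute two conditional expectations. The first is exact.

\begin{lemma}\label{lem:first}
$\E[Y\mid A]=X$.
\end{lemma}

\begin{proof}
The variables $\zeta_{ij}+p_{ij}/2$ and $N_{ij}$ vanish when $A_{ij}=0$. Together with $A_{ij}$, they are independent of the other edges. Their means are $p_{ij}/2$ and $p_{ij}/4$, so their conditional expectations given $A$ are $A_{ij}/2$ and $A_{ij}/4$. As $\nu_i=\sum_jN_{ij}$, it follows that $\E[x_i\mid A]=\gamma_i$. Hence
$$\E[Y\mid A]=\tfrac12\sJ(A-\E A-\Gamma\,\E A)=W-\tfrac12(\Gamma M+M\Gamma).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:second}
With probability at least $1-Ce^{-10\ell}$, we have $\|\E[H\mid\sF]-Y\|\leq C\eps/\sqrt d$.
\end{lemma}

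\begin{proof}
The event $\sG=\{\max_i|Z_i|\leq5\sqrt\ell\}$ belongs to $\sF$ and has probability at least $1-e^{-10\ell}$. We work on $\sG$. There $|Z_i|/\sqrt{\Lambda_i}\leq\eps/4$, and $w_i\equiv(1+|Z_i|)/\sqrt d$ is at most $\eps$. By \eqref{eq:kmt},
$$x_i=\frac{Z_i}{\sqrt{\Lambda_i}}+O(\eps w_i),\qquad\frac{\nu'_i}{\Lambda_i}=1+\eps-\frac{Z_i}{\sqrt{\Lambda_i}}+O(\eps w_i).$$
Define $y_i$ by $\nu'_i-\nu_i=(\eps+y_i)\Lambda_i$. Then
\begin{equation}\label{eq:y}
y_i=-2x_i+O(\eps w_i),\qquad y_i=O(w_i),\qquad|y_i|\leq\eps/2+O(\eps^2)\leq\eps.
\end{equation}
In particular $\nu_i'\geq\nu_i$. So row $i$ of $N'$ arises from row $i$ of $N$ by adding $\nu'_i-\nu_i$ further choices. Given $\sF$, these choices are independent and have their original law. Therefore
$$\E[1-\zeta'_{ij}\mid\sF]=(1-\zeta_{ij})\,e^{\eps p_{ij}/4}\Big(1-\frac{p_{ij}}{d_i}\Big)^{(\eps+y_i)d_i/4}.$$
The factor multiplying $1-\zeta_{ij}$ equals
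$$\exp\big(-\tfrac14p_{ij}y_i+O(\eps p_{ij}/d)\big)=1-\tfrac14p_{ij}y_i+O(\eps w_ip_{ij}).$$
Together with \eqref{eq:y}, this gives
\begin{equation}\label{eq:expansion}
\E[\zeta'_{ij}\mid\sF]=\big(\zeta_{ij}-\tfrac12p_{ij}x_i\big)-\tfrac14y_ip_{ij}\zeta_{ij}+O(\eps w_ip_{ij}).
\end{equation}
We apply $\sJ$ to the three terms. The first gives $Y$.

The second gives a matrix of norm at most $\frac\eps2\|V\|$, where $V_{ij}=p_{ij}\zeta_{ij}/\sqrt{d_id_j}$. The entries of $V$ are independent, centered and bounded by $1/d$. By \eqref{eq:var}, their variances add up to at most $1/d$ in each row and column. Apply Lemma \ref{lem:indep} to $\left(\begin{smallmatrix}0&V\\V^*&0\end{smallmatrix}\right)$, with $10\ell$ in place of $\ell$. It gives $\|V\|\leq C/\sqrt d$, except with probability $e^{-10\ell}$.

By Lemma \ref{lem:schur}, the third term gives a matrix of norm at most
$$\frac{C\eps}{\sqrt d}\,\max_j\Big(1+\frac1{d_j}\sum_ip_{ij}Z_i^2\Big)^{1/2}.$$
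Since $dp_{ij}/d_j\leq1$ and $\E e^{Z_i^2/4}=\sqrt2$, Jensen's inequality yields $\E\exp\big(\frac d{4d_j}\sum_ip_{ij}Z_i^2\big)\leq2^{d/2}$. So the maximum is at most $3$, except with probability $ne^{-d}\leq e^{-10\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The entries of $H$ on and above the diagonal are independent, centered and bounded by $2/d$. By \eqref{eq:var},
$$\sum_j\E H_{ij}^2\leq(1+\eps)\Big(\sum_j\frac{p_{ij}}{d_id_j}+\frac{p_{ii}}{d_i^2}\Big)\leq\frac{(1+\eps)^2}d.$$
Let $\Xi=\|H\|+\|\E[H\mid\sF]-Y\|$. Lemmas \ref{lem:indep} and \ref{lem:second} show that
$$\PP(\Xi>t)\leq Ce^{-10\ell}\qquad\mbox{for }t=\frac2{\sqrt d}+C\frac{\sqrt\ell}d.$$
All entries of $H$ and $Y$ have second moments $O(1)$, so $\E\,\Xi^2\leq Cn^2$. By Cauchy--Schwarz, $\E(\Xi-t)_+\leq Cne^{-5\ell}$.

Since $A$ is $\sF$-measurable, Lemma \ref{lem:first} gives
$$X=\E[H\mid A]-\E\big[\E[H\mid\sF]-Y\,\big|\,A\big].$$
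Hence $\|X\|\leq\E[\Xi\mid A]$. Using the inequalities of Markov and Jensen, and $d\leq n\leq e^\ell$, we conclude that
$$\PP(\|X\|>t+1/d)\leq d\,\E(\Xi-t)_+\leq Cn^2e^{-5\ell}\leq Ce^{-\ell}.$$
The extra $1/d$ is absorbed by the term $C\sqrt\ell/d$.
\end{proof}

\section{Final remarks}\label{sec:final}

\noindent{\em The constant at logarithmic degrees.} Let $\kappa(K)$ be the infimum of the constants $\kappa$ for which $\|\Lp-\typL\|\leq\kappa/\sqrt d$ with high probability in all loopless models with $d\geq K\ln n$. We have shown that $\kappa(K)$ is finite exactly when $K>1/2$, that it always exceeds $2$, and that it tends to $2$ as $K\to\infty$. For large $K$, Corollary \ref{cor:dense} and the proof of Proposition \ref{prop:two} give
$$cK^{-2}\leq\kappa(K)-2\leq CK^{-1/2}.$$
We have not determined the true exponent. In particular, we do not claim that the second term of Theorem \ref{thm:main} is optimal in the range $d\gg\ln n$, where it is of lower order.

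\medskip\noindent{\em Very small degrees.} Theorem \ref{thm:main} is trivial for $d\leq c\sqrt{\ln n}$. Proposition \ref{prop:second} shows why: in that range concentration can fail on a set of vertices none of which is low. A core for such models has to be chosen using more information than we use here.

\appendix
\section{Appendix: matrices with independent entries}

\begin{proof}[Proof of Lemma \ref{lem:indep}]
We use the comparison with a small Wigner matrix introduced in \cite{BvH} and adapted to bounded entries in \cite{LvHY}. By scaling, assume $\sigma_*=1$. Let
$$k=\lceil\sigma\sqrt\ell+\ell\rceil,\qquad r=\lceil\sigma^2\rceil+k+1.$$
Let $\xi$ be the centered variable with values $(1\pm\sqrt5)/2$. As $\xi^2=\xi+1$, it has variance $1$, and $\E\xi^j\geq1$ for all $j\geq2$. Let $Y$ be a symmetric $r\times r$ matrix with independent copies of $\xi$ on and above the diagonal.

Expand $\E\tr H^{2k}$ and $\E(Y^{2k})_{11}$ as sums over closed walks. Group the walks by {\em shape}, that is, by the walk obtained on renaming the vertices in order of first appearance. Only shapes that use each of their edges at least twice contribute. Such a shape has $v+1$ vertices, for some $v\leq k$.

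For $H$, bound the moment of each edge that first reaches a new vertex by its variance, and the moment of every other edge by $1$. The former edges make up a tree. Summing over the labels from the leaves to the root shows that the shape contributes at most $n\sigma^{2v}$. For $Y$, the same shape contributes at least $(r-1)\cdots(r-v)\geq\sigma^{2v}$. Therefore
$$\E\|H\|^{2k}\leq\E\tr H^{2k}\leq n\,\E(Y^{2k})_{11}\leq n\,\E\|Y\|^{2k}.$$

Eigenvalue rigidity for Wigner matrices \cite{EYY} implies that $\PP(\|Y\|\leq2\sqrt r+1)\to1$ as $r\to\infty$. So for every $r$ the median of $\|Y\|$ is at most $\mu\equiv2\sqrt r+C$. The norm is a convex Lipschitz function of the bounded independent entries. Talagrand's inequality \cite{Tal} thus gives $\PP(\|Y\|>\mu+t)\leq Ce^{-ct^2}$, and hence $\E e^{t(\|Y\|-\mu)}\leq Ce^{Ct^2}$, for all $t\geq0$. Since $x^{2k}\leq\mu^{2k}e^{2k(x-\mu)/\mu}$ for $x\geq0$, we get
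$$\E\|H\|^{2k}\leq Cn\,\mu^{2k}e^{Ck^2/r}.$$
By Markov's inequality, $\|H\|\leq\mu\exp(C\ell/k+Ck/r)$ with probability at least $1-e^{-\ell}$. Both $\ell/k$ and $k/r$ are $O(\sqrt\ell/(\sigma+\sqrt\ell))$, and $\mu\leq2\sigma+C\sqrt\ell$. The bound is therefore at most $2\sigma+C\sqrt\ell$.
\end{proof}

\end{document}
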